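\documentclass[12pt]{article}

\title{Persistent Betti numbers of transitive graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\usepackage{fullpage}
\usepackage{amsmath,amsthm,amssymb}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{corollary}[equation]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}
\newtheorem{example}[equation]{Example}
\newtheorem{remark}[equation]{Remark}

\newcommand{\rips}{\operatorname{Rips}}
\newcommand{\Rips}{\operatorname{\mathbb{R}ips}}
\newcommand{\Hgr}{\operatorname{H}}
\newcommand{\sys}{\operatorname{sys}}
\newcommand{\hir}{\operatorname{hl}}
\newcommand{\vol}{\operatorname{vol}}
\newcommand{\Zz}{\mathbf{Z}}
\newcommand{\kk}{\mathbf{k}}
\newcommand{\Nil}{\mathcal{N}}
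\newcommand{\e}{\varepsilon}

\begin{document}

\maketitle

\begin{abstract}
We describe the large-scale topology of a vertex-transitive graph whose balls satisfy $|B(2r)|\le K|B(r)|$ at a single large radius~$r$. Above the scale~$r$, and up to a change of scale by a factor depending only on~$K$, its Vietoris--Rips filtration is a tower of nilmanifolds of dimension at most $d=\lfloor\log_2K\rfloor$. We deduce that the barcode has at most $\binom dk$ long bars in degree~$k$ over any field, and so at most $K$ long bars in all. Discrete tori attain these bounds.
\end{abstract}

\section{Introduction}

Since Gromov's theorem on groups of polynomial growth~\cite{Gro-growth}, it has been understood that the volume of balls controls the shape of a highly symmetric space. Let $X$ be a connected, locally finite, vertex-transitive graph, finite or infinite (a `transitive graph' for short). Let $\beta(r)$ be the number of vertices in a ball of radius~$r$, and suppose that $\beta(2r)\le K\beta(r)$ for one large value of~$r$. We ask how much topology $X$ can have at all the scales above~$r$ taken together.

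The topology at scale~$a$ is recorded by the Vietoris--Rips complex $\rips(X,a)$, whose simplices are the finite sets of vertices of diameter at most~$a$. As $a$ grows, the homology of these complexes is summarised by a barcode. We call a bar \textbf{$\lambda$-long above~$r$} if it contains an interval $[a,\lambda a]$ with $a\ge r$.

The Riemannian form of the question is classical. Gromov~\cite{Gro-betti} bounded the Betti numbers of a manifold of nonnegative sectional curvature in terms of its dimension, and asked whether the torus is extremal. Volume doubling alone is not enough for such a bound, as the examples of Sha and Yang~\cite{SY} with positive Ricci curvature show.

For transitive graphs, the work of Breuillard, Green and Tao~\cite{BGT} and of Tessera and Tointon~\cite{TT-structure,TT-doubling} shows that doubling at one scale forces a nilpotent structure. Scaling limits were identified by Benjamini, Finucane and Tessera~\cite{BFT} and by Zamora~\cite{Zam}; these describe one scale at a time. Tao~\cite{Tao-growth} and Tessera and Tointon~\cite{TT-balls} followed the growth of balls through all larger scales by means of a bounded sequence of nilpotent models.

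The closest topological result is the uniform finite presentation theorem of Easo and Hutchcroft~\cite{EH}. It says that a Cayley graph of bounded degree with $\beta(3r)\le K\beta(r)$ for a large~$r$ acquires new relations at only boundedly many dyadic scales above~$r$. This is a statement about the fundamental group of $\rips(X,a)$, and it leaves open what happens in higher degrees. The situation there is different in kind. No class of degree one is born after scale~$1$, whereas long bars of degree two can be born at arbitrarily large scales (Example~\ref{ex:heisenberg}). We know of no earlier bound on their number in terms of~$K$.

Here we answer the question in every degree, and we find that the torus is extremal. There are constants $r_0$ and $\lambda$, depending only on~$K$, such that if $\beta(2r)\le K\beta(r)$ for some $r\ge r_0$, then over any field
\begin{equation}
\tag{*}
\#\{\text{bars of degree $k$ that are $\lambda$-long above $r$}\}\;\le\;\binom dk,
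\qquad d=\lfloor\log_2K\rfloor .
\end{equation}
The inequality comes from a description of the homotopy types themselves, which we obtain in three stages:
\begin{itemize}
\item For nilpotent groups generated by an approximate group, we show that a presentation with short relations forces spheres of every dimension to bound, with a loss of scale that is uniform over the class --- Section~\ref{sec:limits}.
\item Applying this to covering groups, we compare the whole Rips filtration with a finite tower of nilmanifolds. In particular, no higher homotopy class is long-lived --- Section~\ref{sec:tower}.
\item We pass to transitive graphs, and bound the dimension of the tower by $\log_2K$ with a discrete Brunn--Minkowski argument. This gives~(*) --- Section~\ref{sec:graphs}.
\end{itemize}
Section~\ref{sec:applications} draws consequences for graphs of polynomial growth and for almost homogeneous manifolds with a lower Ricci curvature bound. The bound in~(*) is exact, but the proof uses compactness and gives no values for $r_0$ and~$\lambda$.

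\begin{remark}
Why only long bars? A cycle of length~$p$ has doubling constant~$2$, yet between the scales $p/3$ and $p/2$ its Rips complex runs through more and more odd-dimensional spheres as $p$ grows~\cite{Ada}. The number of short bars therefore cannot be bounded.
\end{remark}

\section{Filtrations and towers}
\label{sec:filtrations}

Homology is taken with coefficients in an arbitrary field~$\kk$. Balls $B(x,a)$ are closed, and groups carry left-invariant word metrics. We write $\hir(\Lambda)$ for the Hirsch length of a finitely generated nilpotent group~$\Lambda$.

A \textbf{filtration} is a family of spaces $(U_a)_{a>0}$ with structure maps $U_a\to U_b$ for $a\le b$, compatible with composition. The main example is $\Rips(X)=(\rips(X,a))_{a>0}$ for a metric space~$X$. Two filtrations are \textbf{$L$-interleaved above~$r$} if there are maps
\[
\phi_a:U_a\to V_{La},\qquad \psi_a:V_a\to U_{La}\qquad(a\ge r)
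\]
which commute with the structure maps up to homotopy, and such that $\psi_{La}\phi_a$ and $\phi_{La}\psi_a$ are homotopic to structure maps. Interleavings can be composed, and the constants multiply. For $C\ge1$, an $L$-interleaving above~$Cr$ yields a $CL$-interleaving above~$r$.

Two simplicial maps are contiguous if the two images of each simplex together span a simplex; such maps are homotopic. The first lemma is the correspondence argument of Chazal, de Silva and Oudot~\cite{CdSO} in multiplicative form.

\begin{lemma}
\label{lem:correspondence}
Let $X,Y$ be metric spaces, let $C\ge1$, and let $R\subseteq X\times Y$ project onto both factors. Suppose that
\[
d(y,y')\le Cd(x,x')+Cr\quad\text{and}\quad d(x,x')\le Cd(y,y')+Cr
\]
for all $(x,y),(x',y')\in R$. Then $\Rips(X)$ and $\Rips(Y)$ are $2C$-interleaved above~$r$.
\end{lemma}

\begin{proof}
Choose maps $\phi,\psi$ with $(x,\phi(x))\in R$ and $(\psi(y),y)\in R$. For $a\ge r$ they are simplicial from scale $a$ to scale~$2Ca$. If $\tau\subseteq X$ has diameter at most~$a$, then every point of $\tau\cup\psi\phi(\tau)$ is related to a point of $\phi(\tau)$, so this union has diameter at most $4C^2a$. Thus $\psi\phi$ is contiguous to the inclusion, and likewise for $\phi\psi$.
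\end{proof}

A nilmanifold is the quotient of a simply connected nilpotent Lie group by a lattice. It is closed and aspherical. By Mal'cev's theorem, every finitely generated torsion-free nilpotent group $\Lambda$ is the fundamental group of a nilmanifold of dimension $\hir(\Lambda)$.

\begin{definition}
A \textbf{nil tower of dimension~$h$} is a sequence of maps $M_0\to\dots\to M_\ell$ between nilmanifolds, each surjective on~$\pi_1$, with $h=\dim M_0>\dots>\dim M_\ell=0$. It is made into a filtration $(M_{i(a)})_{a>0}$ by a nondecreasing function $i:(0,\infty)\to\{0,\dots,\ell\}$.
\end{definition}

When $X$ is a graph, $\Rips(X)$ changes only at integers. Its homology is then a graded $\kk[t]$-module that is bounded below, so it has a barcode even if $X$ is infinite~\cite{Webb}.

\begin{proposition}
\label{prop:count}
Suppose that $\Rips(X)$ is $L$-interleaved above~$r$ with a nil tower of dimension~$h$. Then for $a\ge r$ the inclusion $\rips(X,a)\subseteq\rips(X,L^2a)$ is zero on $\pi_k$ for $k\ge2$, and has rank at most $\binom hk$ on~$\Hgr_k$. If $X$ is a graph, at most $\binom hk$ bars of degree~$k$ are $L^2$-long above~$r$.
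\end{proposition}

\begin{proof}
Up to homotopy the inclusion factors through a nilmanifold of the tower. This gives the statement on~$\pi_k$.

We next count the bars of the tower. Let $\Lambda\to\Lambda'$ be a surjection of finitely generated torsion-free nilpotent groups with nontrivial kernel. The kernel meets the centre of $\Lambda$ in a nontrivial free abelian group; let $z$ be a primitive element of this group. The quotients of $\Lambda$ by the kernel and by the centre are both torsion-free, so $\Lambda/\langle z\rangle$ is torsion-free. Repeating this step, we refine the tower up to homotopy to a sequence of principal circle bundles
\[
M^{(h)}\to M^{(h-1)}\to\dots\to M^{(0)}=\text{point}.
\]
By the Gysin sequence, the kernel of $\Hgr_k(M^{(j)})\to\Hgr_k(M^{(j-1)})$ is a quotient of $\Hgr_{k-1}(M^{(j-1)})$. By induction $\dim\Hgr_k(M^{(j)})\le\binom jk$, which proves the bound on the rank. For $k\ge1$ every bar of the refined tower ends, so the number of bars is the sum of the dimensions of these kernels. This is at most $\sum_{j=1}^h\binom{j-1}{k-1}=\binom hk$. For $k=0$ there is one bar.

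Finally, take any $r\le a_1<\dots<a_n$. Let $W_j$ be the image of $\Hgr_k(\rips(X,a_j))$ in $\Hgr_k(\rips(X,L^2a_j))$, and regard $W=\bigoplus W_j$ as a $\kk[t]$-module through the maps $W_j\to W_{j+1}$. Its minimal number of generators is the number of bars that contain one of the intervals $[a_j,L^2a_j]$. The interleaving exhibits $W$ as a subquotient of $\bigoplus_j\Hgr_k(M_{i(La_j)})$, which is generated by $\binom hk$ elements. Since $\kk[t]$ is a principal ideal domain, so is~$W$.
\end{proof}

\section{Scaling limits of nilpotent groups}
\label{sec:limits}

Fix positive integers $c$ and~$m$. In this section and the next, all constants may depend on $c$ and~$m$.

\begin{definition}
The class $\Nil=\Nil(c,m)$ consists of the pairs $(N,S)$ in which $N$ is a nilpotent group of step at most~$c$, and $S$ is a finite symmetric generating set containing~$1$ such that $S^2\subseteq TS$ for some $T\subseteq S^2$ with $|T|\le m$.
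\end{definition}

No bound on $|S|$ is assumed. We write $\|x\|$ for the word length with respect to~$S$.

\begin{lemma}
\label{lem:doubling}
There is a constant $D$ such that, for $(N,S)\in\Nil$, we have $\hir(N)\le D$, and for $a\ge1$ every ball of radius $2a$ in $N$ is covered by $D$ balls of radius~$a$.
\end{lemma}

\begin{proof}
Let $F$ be the free nilpotent group of step $c$ on $m$ generators, and let $\pi:F\to N$ send the generators onto~$T$. This map is $2$-Lipschitz. By induction $S^j\subseteq T^{j-1}S$. Hence $\pi(F)$ has finite index in~$N$, and $\hir(N)\le\hir(F)$. The same inclusion gives the covering when $a<2$. For $a\ge2$ we use $B_N(1,2a)\subseteq\pi(B_F(1,2a))S$. The fixed group $F$ is doubling, so $B_F(1,2a)$ is covered by a bounded number of balls of radius $a/4$. Each contributes a ball in $N$ of radius $a/2+1\le a$.
\end{proof}

\subsection{Covering groups and their limits}

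Let $(N,S)\in\Nil$ and $\rho\ge\rho_*=\max(20,4^{c+1})$. We write $N_\rho$ for the group with generators~$S$ whose relators are all the words of length at most $\rho$ that are trivial in~$N$. We set
\[
\Lambda_\rho=\ker(N_\rho\to N),\qquad
\sys(\rho)=\min\{\|x\|:1\ne x\in\Lambda_\rho\}\in(\rho,\infty],
\]
where the length is measured in~$N_\rho$. The relators include the simple commutators of weight $c+1$ in~$S$, and the words of length $5$ that express $S^2\subseteq TS$. Hence $(N_\rho,S)\in\Nil$. We say that $N$ is \textbf{presented at scale~$\rho$} if $\Lambda_\rho$ is trivial. The group $N_\rho$ always has this property.

We shall use the following theorem.

\begin{theorem}[Zamora~\cite{Zam}]
\label{thm:zamora}
Let $X_n$ be proper geodesic spaces with discrete groups of isometries $G_n$ such that $\operatorname{diam}(X_n/G_n)\to0$. Suppose that $X_n\to Y$ in the pointed Gromov--Hausdorff sense. Then $Y$ is a nilpotent locally compact group with an invariant geodesic metric. If $Y$ is semilocally simply connected, then $\pi_1(Y)$ is a subquotient of $\pi_1(X_n)$ for large~$n$.
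\qed
\end{theorem}

\begin{corollary}
\label{cor:limits}
Let $(N^n,S^n)$ be a sequence in $\Nil$, and let $\lambda_n\to\infty$. After the metric of $N^n$ is divided by~$\lambda_n$, a subsequence converges to a proper space $Y$ which is a manifold. If $N^n$ is presented at scale $\rho_n$ and $\rho_n/\lambda_n\to0$, then $Y$ is homeomorphic to a euclidean space.
\end{corollary}

\begin{proof}
By Lemma~\ref{lem:doubling} and Gromov's compactness theorem, a subsequence of the rescaled Cayley graphs converges to a proper geodesic doubling space~$Y$. By Theorem~\ref{thm:zamora} it is a nilpotent locally compact group. It is connected, locally connected and finite-dimensional, so it is a Lie group~\cite{MZ}.

For the second statement, attach a round hemisphere to the Cayley graph along every embedded cycle of length at most~$\rho_n$. The result is a proper, geodesic, simply connected space on which $N^n$ acts discretely. Distances within the graph are unchanged, and every point is within $\rho_n$ of a vertex, so the limit is still~$Y$. Theorem~\ref{thm:zamora} now shows that $Y$ is simply connected. A simply connected nilpotent Lie group is homeomorphic to its Lie algebra.
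\end{proof}

The next lemma carries contractibility back from a limit to the approximating spaces.

\begin{lemma}
\label{lem:transfer}
Let $(X_n,o_n)\to(Y,o)$ in the pointed Gromov--Hausdorff sense, and let $0<R\le R'$. Suppose that $B(o,2R)\subseteq\Delta\subseteq B(o,R')$, where $\Delta$ is homeomorphic to a closed euclidean ball. Then for every $\e>0$ there is $\delta\in(0,\e)$ such that the inclusion
\[
\rips(B(o_n,R),\delta)\subseteq\rips(B(o_n,2R'),\e)
\]
is null-homotopic for all large~$n$.
\end{lemma}

\begin{proof}
Identify $\Delta$ with the unit ball of a euclidean norm $|\cdot|$. By compactness we can choose $\eta>0$, and then $\delta\in(0,\e/2)$, such that on $\Delta$
\[
|x-y|\le2\eta\;\Rightarrow\;d_Y(x,y)\le\e/2,
\qquad
d_Y(x,y)\le2\delta\;\Rightarrow\;|x-y|\le\eta .
\]
Take an integer $J\ge1/\eta$. The maps $x\mapsto jx/J$, for $0\le j\le J$, are simplicial from $\rips(\Delta,2\delta)$ to $\rips(\Delta,\e/2)$, and consecutive ones are contiguous. So the inclusion between these two complexes is null-homotopic.

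Convergence provides maps $u:B(o_n,R)\to\Delta$ and $v:\Delta\to B(o_n,2R')$ which change distances by $o(1)$, and such that $vu$ moves points by $o(1)$. For large~$n$, the inclusion in the statement is contiguous to~$vu$, which factors through the null-homotopic inclusion above.
\end{proof}

\subsection{Gaps and fillings}

Our first use of compactness finds long ranges of scales without new relations. Results of this kind go back to~\cite{EH}; we include a proof because we need a constant that does not depend on~$|S|$.

\begin{lemma}[gaps]
\label{lem:gap}
For every $A\ge1$ there is a constant $A'\ge1$ with the following property. If $(N,S)\in\Nil$ and $\rho\ge\rho_*$, then $\sys(\rho')\ge A\rho'$ for some $\rho'\in[\rho,A'\rho]$.
\end{lemma}

\begin{proof}
Otherwise there are counterexamples $N^n,\rho_n$ with $A'=n$. Put $\lambda_n=n\rho_n$ and pass to a limit $Y$ by Corollary~\ref{cor:limits}. Choose $R<1$ so that $B(o,2R)$ lies in a closed coordinate ball of~$Y$. Apply Lemma~\ref{lem:transfer} with $\e=R/(3A)$.

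For large~$n$ we have $\delta\lambda_n\ge1$. So every word of length at most $R\lambda_n$ that is trivial in $N^n$ traces a loop which is null-homotopic in $\rips(N^n,\e\lambda_n)$. Replacing the edges of a simplicial null-homotopy by geodesic words, we see that the word is a consequence of relations of length at most $\rho'=3\e\lambda_n$. Hence $\sys(\rho')>R\lambda_n=A\rho'$. Since $\rho'\in[\rho_n,n\rho_n]$ for large~$n$, this is a contradiction.
\end{proof}

The second use fills spheres. The method of subdividing one scale at a time is familiar from the study of a single group through its asymptotic cones; see Riley~\cite{Ril}. Here it gives a constant that is uniform over the class.

\begin{proposition}[fillings]
\label{prop:filling}
For every $k$ there is a constant $L_k\ge2$ with the following property. If $(N,S)\in\Nil$ is presented at scale $\rho$, and $a\ge\rho$, then every map from a sphere of dimension at most $k$ to $\rips(N,a)$ is null-homotopic in $\rips(N,L_ka)$.
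\end{proposition}

\begin{proof}
We claim that $L=L_k$ can be chosen so that, for every $b\ge L\rho$, there is a continuous map
\[
\theta_b:\ \text{$(k+1)$-skeleton of }\rips(N,b)\longrightarrow\rips(N,b/2)
\]
which is the identity on the simplices of diameter at most~$b/L$.

The claim implies the proposition. We may move the sphere into the $k$-skeleton of $\rips(N,a)$. It lies in a finite subcomplex, so it bounds a disc in the $(k+1)$-skeleton of $\rips(N,2^iLa)$ for some $i\ge1$. Apply $\theta_b$ for $b=2^iLa,\dots,2La$ in turn, each time returning the disc to the $(k+1)$-skeleton by cellular approximation. The boundary stays fixed, and we end with a disc in $\rips(N,La)$.

Suppose that the claim fails for $L=n$, with data $N^n,\rho_n,b_n$. Divide the metric of $N^n$ by~$b_n$. By Corollary~\ref{cor:limits} we may assume that these spaces converge to a proper space $Y$ homeomorphic to a euclidean space. Every ball of $Y$ lies in a closed coordinate ball, so Lemma~\ref{lem:transfer} applies to every radius~$R$, with an $R'$ that does not depend on~$\e$. We can therefore choose first radii $1=R_0<\dots<R_{k+1}$ in increasing order, and then numbers $\frac12=\e_{k+1}>\dots>\e_0>0$ in decreasing order, such that for large $n$ the inclusions
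\begin{equation}
\label{eq:ladder}
\rips(B(x,R_j+1),\e_j)\subseteq\rips(B(x,R_{j+1}-1),\e_{j+1}),\qquad 0\le j\le k,
\end{equation}
are null-homotopic. By homogeneity this holds at every $x\in N^n$.

We define $\theta$ on $\rips(N^n,1)$ by induction on skeleta. We require that a $j$-simplex be sent into $\rips(B(x,R_j),\e_j)$ for each of its vertices~$x$. On simplices of diameter at most~$\e_0$, which include the vertices, we take the identity. For any other $(j+1)$-simplex, pick a vertex~$x$. The boundary has been sent into the left side of~\eqref{eq:ladder}, and we extend $\theta$ within the right side. The other vertices are within distance $1$ of~$x$, so the requirement holds at all of them. Once $1/n\le\e_0$, the map $\theta$ contradicts the choice of~$N^n$.
\end{proof}

\section{The tower of a nilpotent group}
\label{sec:tower}

\subsection{Equivariant maps}

Set $q=D^3$, where $D$ is an integer as in Lemma~\ref{lem:doubling}. Rips complexes of groups in $\Nil$ have unbounded dimension, but at the cost of a factor~$3$ we can reduce it below~$q$. Given $a\ge2$, let $P_a\subseteq N$ be a maximal set whose points are more than $a$ apart. A ball of radius $4a$ is covered by $q$ balls of radius~$a/2$, so
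\begin{equation}
\label{eq:net}
\dim\rips(P_a,3a)<q .
\end{equation}
Sending each point to a point of $P_a$ within distance $a$ gives a simplicial map $\rips(N,a)\to\rips(P_a,3a)$. In $\rips(N,3a)$ this map is contiguous to the inclusion.

\begin{lemma}
\label{lem:cover}
Let $Z\subseteq N$, let $\tilde Z$ be its preimage in~$N_\rho$, and suppose that $3a<\sys(\rho)$. Then $\Lambda_\rho$ acts freely on $\rips(\tilde Z,a)$, with quotient $\rips(Z,a)$.
\end{lemma}

\begin{proof}
Since $\Lambda_\rho$ is normal, its nontrivial elements move every point of $N_\rho$ by more than~$3a$. So the action is free. Let $[x_0,\dots,x_k]$ be a simplex of $\rips(Z,a)$, and fix a lift $\tilde x_0$. Each $x_i$ has exactly one lift $\tilde x_i$ within distance $a$ of~$\tilde x_0$. Some lift of $x_j$ is within $a$ of~$\tilde x_i$. That lift is within $3a$ of~$\tilde x_j$, and so equals~$\tilde x_j$. Thus the simplex has exactly one lift through~$\tilde x_0$.
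\end{proof}

From now on in this section, $C=L_{q+2}^{\,q+3}$. Note that $C\ge3$.

\begin{lemma}
\label{lem:equivariant}
Let a group $\Lambda$ act on $N_\rho$ through a homomorphism $\Lambda\to N_\rho$, and let $E$ be a free $\Lambda$-CW complex of dimension at most $q+2$. Then there is an equivariant map $E\to\rips(N_\rho,C\rho)$. For $a\ge\rho$, any two equivariant maps $E\to\rips(N_\rho,a)$ are equivariantly homotopic in $\rips(N_\rho,Ca)$.
\end{lemma}

\begin{proof}
Construct the map on $E$, or the homotopy on $E\times[0,1]$, by induction on skeleta. Extend over one cell in each orbit by Proposition~\ref{prop:filling}, and over the rest by equivariance. Each dimension costs a factor $L_{q+2}$ in the scale.
\end{proof}

We call $\rho\ge\rho_*$ a \textbf{gap scale} if $\sys(\rho)\ge10C\rho$.

\begin{lemma}
\label{lem:torsion}
If $\rho$ is a gap scale, then $\Lambda_\rho$ is torsion-free.
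\end{lemma}

\begin{proof}
Suppose that $\Lambda\le\Lambda_\rho$ has prime order. It acts freely and linearly on a sphere $E$ whose dimension is the odd one of $q+1$ and $q+2$. Put $b=C\rho$. Lemma~\ref{lem:equivariant} gives an equivariant map $E\to\rips(N_\rho,b)$. Let $\tilde P_b$ be the preimage of $P_b\subseteq N$. We can send each point of $N_\rho$ equivariantly to a point of $\tilde P_b$ within distance~$b$, and so obtain an equivariant map $E\to\rips(\tilde P_b,3b)$. Since $9b<\sys(\rho)$, Lemma~\ref{lem:cover} and~\eqref{eq:net} show that the target is a free complex of dimension less than~$q$. But by Dold's theorem~\cite{Dold}, a nontrivial finite group admits no equivariant map from a $q$-connected space to a free complex of dimension at most~$q$.
\end{proof}

\subsection{The interleaving}

\begin{theorem}
\label{thm:nilpotent}
There is a constant $L=L(c,m)$ such that, for every $(N,S)\in\Nil(c,m)$, the filtration $\Rips(N)$ is $L$-interleaved above~$1$ with a nil tower of dimension at most $\hir(N_{\rho_*})$.
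\end{theorem}

\begin{proof}
Let $A'$ be given by Lemma~\ref{lem:gap} for $A=10C$. Choose a gap scale $\rho_0\in[\rho_*,A'\rho_*]$. Given $\rho_i$, write
\[
N_i=N_{\rho_i},\qquad\Lambda_i=\Lambda_{\rho_i},\qquad\sigma_i=\sys(\rho_i).
\]
If $\sigma_i<\infty$, choose a gap scale $\rho_{i+1}\in[\sigma_i,A'\sigma_i]$. The quotient map $N_i\to N_{i+1}$ restricts to a surjection $\Lambda_i\to\Lambda_{i+1}$, which kills the shortest nontrivial element of~$\Lambda_i$. By Lemma~\ref{lem:torsion} that element has infinite order, so the Hirsch length drops. The process therefore stops at some $\ell$, with $\Lambda_\ell=1$ and $\sigma_\ell=\infty$.

Let $M_i$ be a nilmanifold with fundamental group~$\Lambda_i$, and let $E_i$ be its universal cover. The surjections induce maps $M_i\to M_{i+1}$; we write $p$ for any of their composites. Let $i(a)$ be the least $i$ with $9a<\sigma_i$. This defines a nil tower of dimension $\hir(\Lambda_0)\le\hir(N_{\rho_*})\le q$. By the choice of the gap scales,
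\begin{equation}
\label{eq:scale}
\rho_{i(a)}\le A'\rho_*a\qquad(a\ge1).
\end{equation}
Indeed, if $i=i(a)>0$ then $\rho_i\le A'\sigma_{i-1}\le9A'a$.

Lemma~\ref{lem:equivariant} gives a $\Lambda_i$-equivariant map $E_i\to\rips(N_i,C\rho_i)$. It descends to a map
\[
f_i:M_i\to\rips(N,C\rho_i).
\]
If $3a<\sigma_i$, then $\rips(N_i,a)$ is a free $\Lambda_i$-complex with quotient $\rips(N,a)$. It has an equivariant map to the contractible space~$E_i$, unique up to equivariant homotopy, and this descends to a map
\[
g_i:\rips(N,a)\to M_i .
\]
For $i\le j$ these maps have the following properties.
\begin{itemize}
\item[(a)] $g_j\simeq pg_i$ on $\rips(N,a)$ when $3a<\sigma_i$.
\item[(b)] $g_jf_i\simeq p$.
\item[(c)] $f_jp\simeq f_i$ in $\rips(N,C^2\rho_j)$.
\item[(d)] If $9a<\sigma_j$, then $f_jg_j$ is homotopic to the inclusion of $\rips(N,a)$ in $\rips(N,C^2\max(a,\rho_j))$.
\end{itemize}
In (a) and (b), both sides lift to $\Lambda_i$-equivariant maps from a free complex to the contractible space~$E_j$, so they are homotopic. In (c), both sides lift to $\Lambda_i$-equivariant maps $E_i\to\rips(N_j,C\rho_j)$, and Lemma~\ref{lem:equivariant} applies.

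In (d) we may assume that $a\ge\rho_j$, because $9\rho_j<\sigma_j$. The map $g_j$ is defined on $\rips(N,3a)$, where the inclusion of $\rips(N,a)$ deforms into $\rips(P_a,3a)$. So it suffices to compare $f_jg_j$ with the inclusion on $\rips(P_a,3a)$. Both lift to equivariant maps $\rips(\tilde P_a,3a)\to\rips(N_j,Ca)$. The source is free and has dimension less than~$q$, so Lemma~\ref{lem:equivariant} applies again.

Now put $L=C^2A'\rho_*$. For $a\ge1$ define
\[
\phi_a=p\,g_{i(a)}:\rips(N,a)\to M_{i(La)},\qquad
\psi_a=f_{i(a)}:M_{i(a)}\to\rips(N,La).
\]
By~\eqref{eq:scale}, properties (a) and (c) show that these maps commute with the structure maps up to homotopy. Property (b) identifies $\phi_{La}\psi_a$ with a structure map, and (c) and (d) together do the same for $\psi_{La}\phi_a$.
\end{proof}

\section{Transitive graphs}
\label{sec:graphs}

\subsection{Reduction to a nilpotent group}

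We need the following structure theorem, which rests on~\cite{BGT}. Its first assertion is from~\cite{TT-doubling} and the rest is from~\cite{TT-structure}.

\begin{theorem}[Tessera--Tointon]
\label{thm:TT}
For every $K\ge1$ there are constants $r_1,K',C_0$ with the following property. Let $X$ be a transitive graph with $\beta(2r)\le K\beta(r)$ for some integer $r\ge r_1$. Then $\beta(3r)\le K'\beta(r)$. Moreover, $G=\operatorname{Aut}(X)$ has a normal subgroup $H$ such that the orbits of $H$ have diameter at most $C_0r$, the group $G/H$ acts faithfully and with finite stabilisers on the set of these orbits, and $G/H$ has a nilpotent subgroup of index and step at most~$C_0$.
\qed
\end{theorem}

We keep this notation, and assume also that $r\ge C_0$. Let $N$ be the nilpotent subgroup of $Q=G/H$, and let $\iota$ be its index.

The group $G$ is locally compact in the topology of pointwise convergence. The subgroup $H$ is closed, being the kernel of the action on its own orbits. It has finite index in the stabiliser of an orbit, so it is compact and open. As $H$ is normal, $G$ is unimodular. Fix a vertex~$o$ and let $\mu$ be the Haar measure giving mass $1$ to its stabiliser. Put $\Sigma=\{g:d(o,go)\le1\}$. By transitivity, for $j\ge1$,
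\[
\Sigma^j=\{g:d(o,go)\le j\},\qquad\mu(\Sigma^j)=\beta(j).
\]
Write $|x|$ for the word length in $Q$ with respect to the image of~$\Sigma$. Then
\begin{equation}
\label{eq:quotient}
|gH|\le d(o,go)\le|gH|+C_0r .
\end{equation}
Each left or right coset of $N$ has a representative of length less than~$\iota$. In particular, every point of $Q$ is at distance less than $\iota\le r$ from~$N$. We define
\[
S=\{x\in N:|x|\le4r\}.
\]

\begin{lemma}
\label{lem:reduction}
We have $(N,S)\in\Nil(c,m)$, with $c$ and $m$ depending only on~$K$. The filtrations $\Rips(X)$ and $(\rips(N,a/r))_{a>0}$ are interleaved above~$r$, with a constant depending only on~$K$.
\end{lemma}

\begin{proof}
Given $x\in N$, cut a geodesic in $Q$ from $1$ to $x$ into pieces of length at most~$r$, and move each interior cut point to a nearest point of~$N$. The steps now lie in~$S$. So $S$ generates~$N$, and
\begin{equation}
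\label{eq:lengths}
|x|/(4r)\le\|x\|\le\lceil|x|/r\rceil .
\end{equation}
By \eqref{eq:quotient} and~\eqref{eq:lengths}, Lemma~\ref{lem:correspondence} applies to the relation $\{(x,go):x\in N,\ |x^{-1}gH|<\iota\}$ when the metric of $N$ is multiplied by~$r$. This gives the interleaving.

Ruzsa's triangle inequality for unimodular groups~\cite{Tao-product} states that $\mu(U)\mu(VW^{-1})\le\mu(VU^{-1})\mu(UW^{-1})$. It gives $\beta(r)\beta((j+1)r)\le\beta(jr)\beta(3r)$ for $j\ge2$. Hence $\beta(9r)\le m\beta(r)$ for an integer $m=m(K)$. A maximal disjoint family of translates $g\Sigma^r$ with $g\in\Sigma^{8r}$ has at most $m$ members, and the corresponding sets $g\Sigma^{2r}$ cover~$\Sigma^{8r}$. So $S^2$ is covered by $m$ balls of radius $2r$ in~$Q$. Form $T$ by choosing a point of $S^2$ in each of these balls that meets~$S^2$. Then $S^2\subseteq TS$.
\end{proof}

\subsection{The dimension of the tower}

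It remains to bound the Hirsch length of $\tilde N=N_{\rho_*}$. A set that is spread out in $h$ independent directions should have doubling constant at least about~$2^h$. In abelian groups this principle appears in the Freiman--Bilu theorem~\cite{GT}. We prove a weighted version by slicing, in the manner of the Pr\'ekopa--Leindler proof of the Brunn--Minkowski inequality in nilpotent Lie groups~\cite{Tao-BM}.

Let $H_0<H_1<\dots<H_h=\Gamma$ be normal subgroups of a group~$\Gamma$, with $H_i/H_{i-1}\cong\Zz$. For a finitely supported function $f:\Gamma\to[0,\infty)$, write $f(U)$ for its sum over a set~$U$, and put
\[
\Theta(f)=\sum_{i=1}^h\ \sum_{U\in\Gamma/H_i}\max\{f(U'):U'\subseteq U\text{ is a coset of }H_{i-1}\}.
\]

\begin{lemma}
\label{lem:BM}
Let $f,g,w:\Gamma\to[0,\infty)$ be finitely supported, with $w(xy)\ge\max(f(x),g(y))$ whenever $f(x)g(y)>0$. Then for $0<\eta<1$,
\[
w(\Gamma)\ge(2-\eta)^h\min\bigl(f(\Gamma)-\Theta(f)/\eta,\ g(\Gamma)-\Theta(g)/\eta\bigr).
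\]
\end{lemma}

\begin{proof}
As long as some coset $U$ of some $H_i$ contains a coset $U'$ of $H_{i-1}$ with $f(U')>\eta f(U)$, set $f$ equal to zero on~$U$. Each coset is treated at most once, so the total mass removed is at most $\Theta(f)/\eta$. Do the same for~$g$. For the resulting functions we prove by induction on~$i$ that
\[
w(UV)\ge(2-\eta)^i\sqrt{f(U)g(V)}\qquad\text{for all cosets $U,V$ of $H_i$}.
\]
The case $i=h$ gives the lemma. We may assume that $f(U)g(V)>0$.

For $i=0$, fix $y\in V$ with $g(y)>0$ and sum over $x\in U$ to get $w(UV)\ge f(U)$. In the same way $w(UV)\ge g(V)$.

For $i\ge1$, write $U=xH_i$ and $V=H_iy$, and let $t$ generate $H_i$ modulo~$H_{i-1}$. For $j\in\Zz$ put
\[
f_j=f(xt^jH_{i-1}),\qquad g_j=g(t^jH_{i-1}y),\qquad w_j=w(xt^jH_{i-1}y).
\]
Let $\bar f=\max f_j\le\eta f(U)$ and $\bar g=\max g_j\le\eta g(V)$, and let $\gamma=(2-\eta)^{i-1}$. By induction $w_{j+k}\ge\gamma\sqrt{f_jg_k}$. So for $0<\tau<1$,
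\[
\{j:w_j>\tau\gamma(\bar f\bar g)^{1/2}\}\supseteq\{j:f_j>\tau\bar f\}+\{j:g_j>\tau\bar g\}.
\]
Nonempty finite sets of integers satisfy $|I+I'|\ge|I|+|I'|-1$. Integrating over~$\tau$, we get
\[
w(UV)\ge\gamma(\bar f\bar g)^{1/2}\Bigl(\frac{f(U)}{\bar f}+\frac{g(V)}{\bar g}-1\Bigr)
\ge\gamma\,(2-\eta)\sqrt{f(U)g(V)} .
\qedhere
\]
\end{proof}

\begin{proposition}
\label{prop:dimension}
If $r$ is large enough in terms of~$K$, then $\hir(\tilde N)\le\log_2K$.
\end{proposition}

\begin{proof}
Put $h=\hir(\tilde N)$. By Lemma~\ref{lem:doubling} it is bounded in terms of~$K$. Since $\rho_*\ge20$, the map $\tilde N\to N$ is a bijection between the balls of radius~$10$. We write $x\mapsto\tilde x$ for its inverse, which respects products when $\|x\|+\|y\|\le10$. There are three steps.

\medskip
1. There is a normal series $H_0<\dots<H_h=\tilde N$ with $H_i/H_{i-1}\cong\Zz$, and there are elements $e_i\in H_i\setminus H_{i-1}$, such that for
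\[
0\le j<J=\lfloor r/(2\iota4^c)\rfloor
\]
the power $e_i^j$ is the lift of an element $x\in N$ with $|x|\le r$.

\medskip
Let $s\in S$. Move each interior vertex of a geodesic in $Q$ from $1$ to $s$ to a nearest point of~$N$. This writes $s$ as a product of elements $x\in N$ with $|x|\le2\iota$. By~\eqref{eq:lengths} the partial products lie in~$S^5$, so the factorisation lifts to~$\tilde N$. Thus the lifts of these elements $x$ generate~$\tilde N$.

Consider the rational Mal'cev Lie algebra of~$\tilde N$, which has dimension~$h$. The logarithms of the simple commutators of weight $j$ in these generators span its $j$th lower central quotient. Choose a basis of each quotient from among them, and list the chosen commutators $e_1,\dots,e_h$ in order of decreasing weight. The span of $\log e_1,\dots,\log e_i$ is an ideal; let $H_i$ be its preimage in~$\tilde N$. Then $H_i/H_{i-1}$ is a nontrivial finitely generated group of rationals, so it is infinite cyclic. Each $e_i$ is a word of length at most $4^c$ in the generators. So for $j<J$ every prefix of the word $e_i^j$ maps to an element $x$ with $|x|\le r$, and by induction it is the lift of that element.

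\medskip
2. We apply Lemma~\ref{lem:BM} to each coset of~$N$.

\medskip
Regard $x\in Q$ as a subset of~$G$, and put $\omega_j(x)=\mu(x\cap\Sigma^j)$. The function $\omega_j$ has total mass~$\beta(j)$, is invariant under inversion, and is positive exactly when $|x|\le j$. Since $\mu$ is bi-invariant,
\begin{equation}
\label{eq:weights}
\omega_{2r}(xy)\ge\max(\omega_r(x),\omega_r(y))\qquad\text{if }|x|,|y|\le r .
\end{equation}
Let $u$ run over representatives of the left cosets of~$N$, and let $Nv$ be a right coset of largest $\omega_r$-mass, with $|u|,|v|<\iota$. For $x\in S$ define
\[
f_u(\tilde x)=\omega_r(ux),\qquad g(\tilde x)=\omega_r(xv),\qquad w_u(\tilde x)=\omega_{2r}(uxv),
\]
and extend these functions by zero to~$\tilde N$. No mass is lost, because $2r+2\iota\le4r$. Hence $\sum_uf_u(\tilde N)=\beta(r)$ and $\sum_uw_u(\tilde N)=\beta(2r)$. Inversion exchanges left and right cosets, so $g(\tilde N)\ge f_u(\tilde N)$ for every~$u$. By~\eqref{eq:weights}, each triple $f_u,g,w_u$ satisfies the hypothesis of Lemma~\ref{lem:BM}.

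\medskip
3. The quantities $\Theta(f_u)$ and $\Theta(g)$ are at most $h\beta(2r)/J$.

\medskip
Fix~$i$. In each coset of $H_i$ choose a coset of $H_{i-1}$ of largest $f_u$-mass, and let $Z$ be the part of the support of $f_u$ that lies in the chosen cosets. The sets $Ze_i^j$ for $0\le j<J$ are disjoint. They lie in the ball of radius~$2$, so their images in $N$ are disjoint too. By~\eqref{eq:weights}, each image has $\omega_{2r}$-mass at least $f_u(Z)$ after left translation by~$u$. Therefore $Jf_u(Z)\le\beta(2r)$, and we sum over~$i$. For $g$ we use the sets $e_i^jZ$.

\medskip
Now sum the conclusion of Lemma~\ref{lem:BM} over~$u$, and use $\beta(2r)\le K\beta(r)$. This gives
\[
K\ge(2-\eta)^h\Bigl(1-\frac{\iota hK}{\eta J}\Bigr).
\]
Let $d=\lfloor\log_2K\rfloor$, and choose $\eta$ with $(2-\eta)^{d+1}>K$. The last factor tends to~$1$ as $r\to\infty$, at a rate depending only on~$K$. So $h\le d$ when $r$ is large.
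\end{proof}

\subsection{The main theorem}

\begin{theorem}
\label{thm:main}
For every $K\ge1$ there are constants $r_0$ and $L$ with the following property. Let $X$ be a transitive graph with $\beta(2r)\le K\beta(r)$ for some integer $r\ge r_0$, and put $d=\lfloor\log_2K\rfloor$. Then:
\begin{itemize}
\item[(i)] $\Rips(X)$ is $L$-interleaved above $r$ with a nil tower of dimension at most~$d$;
\item[(ii)] for $a\ge r$ and $k\ge2$, the map $\pi_k(\rips(X,a))\to\pi_k(\rips(X,L^2a))$ is zero;
\item[(iii)] over any field, at most $\binom dk$ bars of degree $k$ are $L^2$-long above~$r$. In all degrees together there are at most $2^d\le K$ such bars.
\end{itemize}
\end{theorem}

\begin{proof}
Lemma~\ref{lem:reduction}, Theorem~\ref{thm:nilpotent} and Proposition~\ref{prop:dimension} give~(i). Proposition~\ref{prop:count} then gives (ii) and~(iii).
\end{proof}

\begin{example}[sharpness]
Let $X$ be the Cayley graph of $N=(\Zz/p)^d$ with generating set $\{-1,0,1\}^d$. Then $\beta(2r)\le2^d\beta(r)$ for all~$r$. For large $p$ we have $N_{\rho_*}=\Zz^d$ and $\sys(\rho_*)=p$, so $\rho_*$ is a gap scale. By property~(b) in the proof of Theorem~\ref{thm:nilpotent}, the identity of the $d$-torus factors up to homotopy through $\rips(X,C\rho_*)\subseteq\rips(X,p/4)$. So $\binom dk$ bars of degree $k$ contain $[C\rho_*,p/4]$. Letting $p\to\infty$, we see that the bound in~(iii) cannot be lowered in any degree, however $r_0$ and $L$ are chosen.
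\end{example}

\begin{example}
\label{ex:heisenberg}
Let $N$ be the Heisenberg group over $\Zz/p$, with its two standard generators and their commutator~$z$. For large $p$ the tower has two nontrivial stages. At scales between a constant and about~$\sqrt p$, the covering group is the integer Heisenberg group, and $M_0$ is the circle bundle of Euler number $\pm p$ over the $2$-torus. The relation $z^p=1$ has length about~$\sqrt p$. From there up to scale about~$p$ we see the torus $M_1$ itself. The map $\Hgr_2(M_0)\to\Hgr_2(M_1)$ is zero over the rationals, so a long bar of degree two is born at scale about~$\sqrt p$.
\end{example}

\section{Two other hypotheses}
\label{sec:applications}

\subsection{Polynomial growth at one scale}

A single volume bound can replace the doubling condition, and its exponent then bounds the dimension.

\begin{corollary}
For every $\alpha\ge0$ there are constants $R_0$ and $L$ with the following property. If a transitive graph $X$ satisfies $\beta(R)\le R^\alpha\beta(1)$ for some $R\ge R_0$, then $\Rips(X)$ is $L$-interleaved above $R$ with a nil tower of dimension at most~$\alpha$. In particular, at most $\binom{\lfloor\alpha\rfloor}{k}$ bars of degree $k$ are $L^2$-long above~$R$.
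\end{corollary}

\begin{proof}
Choose $\alpha<\alpha'<\lfloor\alpha\rfloor+1$. Put $K=2^{\alpha'}$, and let $r_0$ be an integer as in Theorem~\ref{thm:main}. If $\beta(2r)>K\beta(r)$ for all $r=2^jr_0\le R/2$, then $\beta(R)\ge(R/2r_0)^{\alpha'}\beta(1)$. This contradicts the hypothesis when $R$ is large. So Theorem~\ref{thm:main} applies at some $r\le R$.
\end{proof}

\subsection{A lower bound on Ricci curvature}

Ricci curvature does not control the ordinary Betti numbers~\cite{SY}. In the presence of symmetry, however, the homology that persists above the scale of the orbit space obeys the same bound as the torus.

\begin{corollary}
For every $n$ there are constants $\e_0>0$ and $L$ with the following property. Let $M$ be a complete connected Riemannian $n$-manifold with $\operatorname{Ric}\ge-(n-1)$. Let $\Gamma$ be a discrete group of isometries of $M$ with $\e=\operatorname{diam}(M/\Gamma)\le\e_0$. Then $\Rips(M)$ is $L$-interleaved above $\e$ with a nil tower of dimension at most~$n$. In particular, for all $a\ge\e$,
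\[
\operatorname{rank}\bigl(\Hgr_k(\rips(M,a))\to\Hgr_k(\rips(M,L^2a))\bigr)\le\binom nk .
\]
\end{corollary}

\begin{proof}
Put $K=3\cdot2^{n-1}$, so that $\lfloor\log_2K\rfloor=n$, and fix an integer $r\ge r_0(K)$. Choose $t\ge2$ such that
\[
\Bigl(\frac{2r(t+2)+1}{rt-1}\Bigr)^n<K .
\]
Let $X$ be the graph on an orbit $\Gamma o$ in which two points are adjacent when they are at most $(t+2)\e$ apart. Every point of $M$ is within $\e$ of the orbit. So $X$ is a transitive graph, and
\[
\frac{d_M}{(t+2)\e}\le d_X\le\Bigl\lceil\frac{d_M}{t\e}\Bigr\rceil .
\]
The Voronoi cells of the orbit all have the same volume, and each lies within $\e$ of its centre. Hence
\[
\frac{\beta(2r)}{\beta(r)}\le\frac{\vol B(o,(2r(t+2)+1)\e)}{\vol B(o,(rt-1)\e)} .
\]
By the Bishop--Gromov inequality, the right side is at most $K$ when $\e_0$ is small. Theorem~\ref{thm:main} now applies to~$X$. We multiply its metric by $\e$ and transfer the interleaving to $M$ by Lemma~\ref{lem:correspondence}. The bound on the rank follows from Proposition~\ref{prop:count}.
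\end{proof}

\begin{thebibliography}{99}

\bibitem{Ada} M.~Adamaszek. Clique complexes and graph powers. \emph{Israel J. Math.} 196, 2013.

\bibitem{BFT} I.~Benjamini, H.~Finucane and R.~Tessera. On the scaling limit of finite vertex transitive graphs with large diameter. \emph{Combinatorica} 37, 2017.

\bibitem{BGT} E.~Breuillard, B.~Green and T.~Tao. The structure of approximate groups. \emph{Publ. Math. IH\'ES} 116, 2012.

\bibitem{CdSO} F.~Chazal, V.~de Silva and S.~Oudot. Persistence stability for geometric complexes. \emph{Geom. Dedicata} 173, 2014.

\bibitem{Dold} A.~Dold. Simple proofs of some Borsuk--Ulam results. \emph{Contemp. Math.} 19, 1983.

\bibitem{EH} P.~Easo and T.~Hutchcroft. Uniform finite presentation for groups of polynomial growth. \emph{Discrete Anal.}, 2025.

\bibitem{GT} B.~Green and T.~Tao. Compressions, convex geometry and the Freiman--Bilu theorem. \emph{Q. J. Math.} 57, 2006.

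\bibitem{Gro-betti} M.~Gromov. Curvature, diameter and Betti numbers. \emph{Comment. Math. Helv.} 56, 1981.

\bibitem{Gro-growth} M.~Gromov. Groups of polynomial growth and expanding maps. \emph{Publ. Math. IH\'ES} 53, 1981.

\bibitem{MZ} D.~Montgomery and L.~Zippin. \emph{Topological Transformation Groups}. Interscience, 1955.

\bibitem{Ril} T.~Riley. Higher connectedness of asymptotic cones. \emph{Topology} 42, 2003.

\bibitem{SY} J.-P.~Sha and D.~Yang. Examples of manifolds of positive Ricci curvature. \emph{J. Differential Geom.} 29, 1989.

\bibitem{Tao-product} T.~Tao. Product set estimates for non-commutative groups. \emph{Combinatorica} 28, 2008.

\bibitem{Tao-BM} T.~Tao. The Brunn--Minkowski inequality for nilpotent groups. Blog post, \emph{What's new}, 2011.

\bibitem{Tao-growth} T.~Tao. Inverse theorems for sets and measures of polynomial growth. \emph{Q. J. Math.} 68, 2017.

\bibitem{TT-structure} R.~Tessera and M.~Tointon. A finitary structure theorem for vertex-transitive graphs of polynomial growth. \emph{Combinatorica} 41, 2021.

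\bibitem{TT-balls} R.~Tessera and M.~Tointon. Balls in groups: volume, structure and growth. arXiv preprint, 2024.

\bibitem{TT-doubling} R.~Tessera and M.~Tointon. Small doubling implies small tripling for balls of large radius. \emph{Discrete Anal.}, 2025.

\bibitem{Webb} C.~Webb. Decomposition of graded modules. \emph{Proc. Amer. Math. Soc.} 94, 1985.

\bibitem{Zam} S.~Zamora. Limits of almost homogeneous spaces and their fundamental groups. \emph{Groups Geom. Dyn.} 18, 2024.

\end{thebibliography}

\end{document}
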